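\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{Fusion categories with the fusion rules of $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion rules of $\PSL(2,q)$ make sense for every integer $q$, and were proposed by Liu, Palcoux and Ren as a source of integral fusion categories which are not weakly group-theoretical.
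We classify their categorifications for all $q\geq 4$.
There is none unless $q$ is a prime power, and then the only one is $\Rep(\PSL(2,q))$.
The proof enumerates the possibilities for part of the induction graph of the Drinfeld center, and eliminates all but one.
\end{abstract}

\section{Introduction}

The purpose of this article is to decide which of the interpolated fusion rings of $\PSL(2,q)$ come from fusion categories.
Recall that Etingof, Nikshych and Ostrik asked whether every weakly integral fusion category is weakly group-theoretical, that is, built from finite groups \cite[Question 2]{ENO11}.
Liu, Palcoux and Ren showed that the generic character table of $\PSL(2,q)$ defines a fusion ring $R_q$ for every integer $q\geq2$, which is simple when $q\geq 4$ \cite{LPRa}.
These rings passed all the categorification criteria available to them, and a categorification for any $q$ which is not a prime power would answer the question negatively.

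Here is the table. Put $e=\gcd(2,q-1)$. For a sign $\sigma=\pm1$, let $T_\sigma$ be a cyclic group of order $n_\sigma=(q-\sigma)/e$, with dual group $X_\sigma$. When $q$ is odd, let $\eps=\pm1$ be congruent to $q$ modulo $4$, and let $\psi_0\in X_\eps$ be the character of order $2$.
\[
\begin{array}{l|cccc}
 & 1 & u_j\ (1\leq j\leq e) & t\in T_\sigma\setminus\{1\} & t\in T_{-\sigma}\setminus\{1\}\\ \hline
\one & 1&1&1&1\\
\St & q&0&\sigma&-\sigma\\
x^\sigma_\psi\quad(\psi\in X_\sigma,\ \psi^2\neq1) & q+\sigma&\sigma&\sigma(\psi(t)+\psi(t)^{-1})&0\\
y_1,y_2\quad(q\text{ odd},\ \sigma=\eps) & (q+\eps)/2&(\eps\pm\sqrt{\eps q})/2&\eps\psi_0(t)&0
\end{array}
\]
We identify $t$ with $t^{-1}$ and $\psi$ with $\psi^{-1}$. The sign in the last row is $+$ exactly for the entries $(y_j,u_j)$. The rows are the basis of the commutative ring $R_q$, and the columns are its homomorphisms to $\mathbb C$.

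\begin{thm}\label{thm:main}
Let $q\geq4$ be an integer, and let $\cC$ be a fusion category over $\mathbb C$ with Grothendieck ring $R_q$.
Then $q$ is a prime power, and $\cC$ is tensor equivalent to $\Rep(\PSL(2,q))$.
\end{thm}

We do not assume that $\cC$ is unitary, pivotal or braided.
It was shown in \cite{LPRa} that when $q$ is not a prime power, a categorification cannot be braided and must have a simple Drinfeld center.
The case $q=6$ was excluded in \cite{LPRb} by a computation with associators; we know of no other value which had been excluded.
Uniqueness for $q=4,5$ follows from the classification of simple fusion categories of dimension $60$ \cite[\S9]{ENO11}.
The rings $R_2$ and $R_3$ are not simple, and have several categorifications \cite{EGO}.

Our argument resembles in outline the classification of subfactors of index $5$ by Izumi, Morrison, Penneys, Peters and Snyder \cite{IMPPS}.
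There one lists the candidate principal graphs, discards most of them by looking at the dimensions of a few vertices, and shows that each surviving graph determines a finite group.
In particular, one of the Goldman-type theorems of Izumi used there says that the spoke graph $3^{q-1}1$ occurs only for prime powers $q$, and only for $\mathrm{PGL}(2,q)$ (see also \cite{Iz23}, and \cite{Si} for the analogous statement about near-group categories).
Such theorems start from a subfactor, which here would mean an algebra structure on $\one\oplus\St$. The fusion rules do not provide one.

We therefore work with a graph which every fusion category has. Its \emph{induction graph} joins each simple object of the center to the simple summands of the underlying object.
In the unitary case this is a principal graph of the Longo--Rehren subfactor \cite{Iz00}. Induction graphs have been computed from fusion rules before, for instance in \cite{Os,MW}.
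For general $q$ we do not try to find the whole graph. Instead we attach a non-negative weight to each vertex, whose support is small enough to enumerate.
The weight comes from squaring the unipotent classes, in the spirit of the class multiplication arguments of Brauer, Suzuki and Wall \cite{BSW}.

In Section \ref{sec:unique} we show that two suitable objects in the center suffice to recover the group.
Section \ref{sec:enum} lists the possibilities for the weighted part of the induction graph, eliminates the non-standard ones, and finds the two objects in the one that remains.

\section{Uniqueness of the examples}\label{sec:unique}

\subsection{Results on the Drinfeld center}

Fix $q\geq4$ and $\cC$ as in Theorem \ref{thm:main}.
Since $\cC$ is integral, it has a spherical structure whose dimensions are the Frobenius--Perron dimensions \cite[Propositions 8.23 and 8.24]{ENO05}. Its global dimension is $D=q(q^2-1)/e$.
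The center $\cZ$ is then a modular category of dimension $D^2$, whose Gauss sums equal $D$ \cite{Mu}.
We write $F\colon\cZ\to\cC$ for the forgetful functor, $d_Z$ and $\theta_Z$ for dimensions and twists, and $S$ for the unnormalized $S$-matrix, extended additively to all objects.
Sums over $Z$ run over the simple objects of $\cZ$ unless we say otherwise.

\begin{thm}[{\cite[\S\S8.13--8.16]{EGNO}}]\label{thm:S}
The matrix $S$ is symmetric, $S_{\one Z}=d_Z$, and for simple $A,B,C\in\cZ$:
\begin{enumerate}
\item[(a)] $\sum_Z S_{AZ}\overline{S_{BZ}}=D^2\delta_{A,B}$;
\item[(b)] $S_{AB}/d_B$ is an algebraic integer;
\item[(c)] $\sum_Z S_{AZ}S_{BZ}S_{CZ}/d_Z=D^2\dim\Hom(A\otimes B\otimes C,\one)$;
\item[(d)] $\sum_Z\theta_ZS_{AZ}S_{BZ}=D\,\theta_A^{-1}\theta_B^{-1}\overline{S_{AB}}$;
\item[(e)] $\theta_A\theta_BS_{AB}=\sum_Z\dim\Hom(Z,A\otimes B)\,\theta_Zd_Z$.
\end{enumerate}
\end{thm}

For a column $g$ of the table, write $\chi_V(g)$ for its value on an object $V\in\cC$, and abbreviate $\chi_{F(Z)}$ to $\chi_Z$.
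The \emph{formal codegree} of $g$ is $f_g=\sum_x|\chi_x(g)|^2$, summed over the rows. Explicitly,
\[
f_1=D,\qquad f_{u_j}=q,\qquad f_t=\begin{cases}n_\sigma&t\in T_\sigma,\ t^2\neq1,\\2n_\sigma&t\in T_\sigma\text{ of order }2.\end{cases}
\]
Each $f_t$ is coprime to $q$. The multiplicity of $\one$ in $V$ is $\sum_g\chi_V(g)/f_g$.

\begin{thm}[{\cite[Theorems 2.5 and 2.13, and the proof of the latter]{Os}}]\label{thm:Os}
The simple objects $Z\in\cZ$ for which $F(Z)$ contains $\one$ are in bijection $g\mapsto Z_g$ with the columns, and $Z_1=\one$.
Each $F(Z_g)$ contains $\one$ exactly once, and
\[
\theta_{Z_g}=1,\qquad d_{Z_g}=D/f_g,\qquad S_{Z_gZ}=(D/f_g)\,\chi_Z(g)\quad\text{for all }Z.
\]
\end{thm}

Together with Theorem \ref{thm:S}(a), this gives
\begin{equation}\label{eq:orth}
\sum_Z\chi_Z(g)\overline{\chi_Z(g')}=f_g^2\,\delta_{g,g'}.
\end{equation}

\begin{lem}[{\cite[Lemma 7.1]{ENO11}}]\label{lem:ENO}
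If $A,B\in\cZ$ are simple objects of coprime dimensions and $S_{AB}\neq0$, then the double braiding on $A\otimes B$ is a scalar.
\end{lem}

\subsection{Recovering the group}

\begin{prop}\label{prop:group}
Suppose $\cZ$ has simple objects $A,B$ whose dimensions are coprime and greater than $1$, with $S_{AB}\neq0$.
Then $q$ is a prime power and $\cC\simeq\Rep(\PSL(2,q))$.
\end{prop}
\begin{proof}
We first show that $\cC$ is braided; this step is also in \cite{LPRa}.
Let $\cA\subset\cZ$ be the fusion subcategory generated by $A$.
By Lemma \ref{lem:ENO}, its centralizer $\cA'$ contains $B\otimes B^*$, so both $\cA$ and $\cA'$ are non-trivial.
By Theorem \ref{thm:Os}, $F$ sends no non-trivial simple object to a multiple of $\one$.
As $\cC$ is simple, $F$ is dominant on both $\cA$ and $\cA'$, so each has dimension at least $D$.
The product of these dimensions is $D^2$ \cite[\S8.21]{EGNO}. Hence $\dim\cA=D$, and $F\colon\cA\to\cC$ is an equivalence \cite[\S6.3]{EGNO}.

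The symmetric center of the braided category $\cC$ is either trivial or all of $\cC$.
In the first case $\cC$ is modular, so $d_{\St}^2=q^2$ divides $D$ \cite[Proposition 8.14.6]{EGNO}, which is false.
So $\cC$ is symmetric, and by Deligne's theorem \cite[\S9.9]{EGNO} it is tensor equivalent to $\Rep(G)$ for a finite group $G$.

The table is now the character table of $G$, and the $f_g$ are the orders of the centralizers.
An element whose order shares a prime with $q$ therefore lies in one of the at most two classes $u_j$.
Suppose distinct primes $p,p'$ divide $q$. An element of order $p$ has a centralizer of order $q$, which contains an element of order $p'$.
Then the classes $u_j$ contain elements of the three orders $p$, $p'$ and $pp'$, a contradiction.
Thus $q$ is a prime power.
Finally, a finite group with the same multiset of character degrees as the simple group $\PSL(2,q)$ is isomorphic to it \cite{TV}.
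\end{proof}

\section{Enumerating induction graphs}\label{sec:enum}

\subsection{Notation}

We call the columns $u_j$ \emph{unipotent} and the columns $t$ \emph{semisimple}.
Let $U=\bigoplus_jZ_{u_j}$, an object of dimension $q^2-1$. For a simple object $Z\in\cZ$, define
\[
\mu_Z=\frac1e\sum_j\chi_Z(u_j),\qquad
\omega_Z=\frac{S_{UZ}}{d_Z}=\frac{(q^2-1)\mu_Z}{d_Z},\qquad
k_Z=\frac{\mu_Z(\omega_Z+1)}{q}.
\]
The table shows that $\mu_Z\in\frac1e\bbZ$. So $\omega_Z$ is rational, and hence an integer by Theorem \ref{thm:S}(b).
Since this integer has the same sign as $\mu_Z$, the \emph{weight} $k_Z$ is non-negative.

A simple object is \emph{ordinary} if it is not one of the $Z_g$.
We record the edges at an ordinary vertex $Z$ of the induction graph by two functions $a_Z^\sigma\colon X_\sigma\to\bbZ_{\geq0}$:
\begin{itemize}
\item $a_Z^\sigma(1)$ is the multiplicity of $\St$ in $F(Z)$, for both signs;
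\item $a_Z^\sigma(\psi)=a_Z^\sigma(\psi^{-1})$ is the multiplicity of $x_\psi^\sigma$, if $\psi^2\neq1$;
\item $a_Z^\eps(\psi_0)$ is the sum of the multiplicities of $y_1$ and $y_2$, if $q$ is odd.
\end{itemize}
For a function $a$ on $X_\sigma$, write $\hat a(t)=\sum_\psi a(\psi)\psi(t)$ for $t\in T_\sigma$, and $|a|=\sum_\psi a(\psi)$.
Put $\nu_Z=(|a_Z^+|+|a_Z^-|)/2$. Checking one row of the table at a time, we find
\begin{equation}\label{eq:basic}
d_Z=q\nu_Z+\mu_Z,\qquad |a_Z^\sigma|=\nu_Z+\sigma\mu_Z,\qquad
\chi_Z(t)=\sigma\,\hat a_Z^\sigma(t)\quad(t\in T_\sigma\setminus\{1\}).
\end{equation}
The numbers $\mu_Z$ and $\nu_Z$ both lie in $\frac12+\bbZ$ if $q$ is odd and $a_Z^\eps(\psi_0)$ is odd. In all other cases both are integers.

Finally, $\cM$ denotes the set of ordinary objects of positive weight.

\subsection{Enumerating the weighted vertices}

\begin{lem}\label{lem:zero}
If $Z\neq\one$ is simple and $\chi_Z(g)/f_g$ is an algebraic integer, then $\chi_Z(g)=0$.
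\end{lem}
\begin{proof}
Each Galois conjugate of $\chi_Z(g)$ has the form $\chi_Z(g')$, for a column $g'$ with $f_{g'}=f_g$.
The unit object contributes $1$ to \eqref{eq:orth}, so $|\chi_Z(g')|<f_g$.
An algebraic integer whose conjugates all have modulus less than $1$ is zero.
\end{proof}

\begin{lem}\label{lem:Zg}
The objects $Z_g$ satisfy
\[
\mu_\one=1,\quad k_\one=q,\qquad \mu_{Z_t}=k_{Z_t}=0,\qquad \mu_{Z_{u_j}}=k_{Z_{u_j}}=\frac{q-1}e,
\]
and $\chi_{Z_{u_j}}$ vanishes on the semisimple columns.
\end{lem}
\begin{proof}
The unit object is immediate. Let $u$ be unipotent and $t$ semisimple. The symmetry of $S$ gives
\[
(D/q)\,\chi_{Z_t}(u)=(D/f_t)\,\chi_{Z_u}(t).
\]
Here $q$ divides $D/f_t$ and is coprime to $D/q$, so $\chi_{Z_t}(u)/q$ is an algebraic integer. By Lemma \ref{lem:zero} both sides vanish.
Since $F(Z_u)$ contains $\one$ once, we get $1=1/q+e\mu_{Z_u}/q$.
Hence $\mu_{Z_u}=(q-1)/e$ and $\omega_{Z_u}=q-1$, which gives the weight.
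\end{proof}

\begin{lem}\label{lem:ord}
Let $Z$ be ordinary.
\begin{enumerate}
\item[(a)] We have $k_Z=q\mu_Z-\omega_Z\nu_Z$. Thus $k_Z\in\frac1e\bbZ$, and $k_Z\in\bbZ$ whenever $\mu_Z\in\bbZ$.
\item[(b)] If $k_Z=|\mu_Z|>0$, then $d_Z=k_Z(q+\sgn\mu_Z)$.
\item[(c)] If $\mu_Z=0$, then $q$ divides $d_Z$.
\item[(d)] If $k_Z=0$ and $\mu_Z\neq0$, then $(q^2-1)/e$ divides $d_Z$, and $\chi_Z$ vanishes on the semisimple columns.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is a rearrangement of $\omega_Z(q\nu_Z+\mu_Z)=(q^2-1)\mu_Z$.
In (b) we have $\omega_Z=q\sgn\mu_Z-1$, which determines $d_Z$.
Part (c) follows from \eqref{eq:basic}.
In (d) we have $\omega_Z=-1$, so $d_Z=m(q^2-1)/e$ for the integer $m=e|\mu_Z|$.
For semisimple $t$, the number $S_{Z_tZ}/d_Z=q\chi_Z(t)/(mf_t)$ is an algebraic integer.
As $f_t$ is coprime to $q$, so is $\chi_Z(t)/f_t$, and Lemma \ref{lem:zero} applies.
\end{proof}

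\begin{lem}\label{lem:sums}
Every object of $\cM$ has trivial twist. Moreover, for each semisimple column $t$,
\[
\sum_{Z\in\cM}k_Zd_Z=\frac{q^2-1}e-q,\qquad
\sum_{Z\in\cM}\mu_Z\chi_Z(t)=-1,\qquad
e\sum_{Z\in\cM}k_Z\chi_Z(t)\in -eq+f_t\bbZ.
\]
\end{lem}
\begin{proof}
By definition
\[
k_Zd_Z=\frac{S_{UZ}^2+S_{UZ}S_{\one Z}}{q(q^2-1)},
\]
and $S_{UZ}$ is real. Theorem \ref{thm:S}(a) gives $\sum_Zk_Zd_Z=eD^2/(q(q^2-1))=D$.
By Lemma \ref{lem:Zg}, the $Z_g$ contribute $q+(q-1)(q^2-1)/e$ to this sum, and the first formula follows.

The same lemma gives $S_{UU}+S_{U\one}=(q^2-1)(q-1)+(q^2-1)=q(q^2-1)$.
So Theorem \ref{thm:S}(d) shows that $\sum_Z\theta_Zk_Zd_Z=D$ as well.
The weights are non-negative and the twists have modulus $1$, so $\theta_Z=1$ whenever $k_Z>0$.

Next, $\sum_Z\mu_Z\chi_Z(t)=0$ by \eqref{eq:orth}.
By Lemmas \ref{lem:Zg} and \ref{lem:ord}(d), the only non-zero term outside $\cM$ is the $1$ contributed by the unit object. This is the second formula.

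Using this vanishing sum again, and then Theorem \ref{thm:S}(c), we obtain
\[
\sum_Zk_Z\chi_Z(t)=\frac{f_t}{Dq(q^2-1)}\sum_Z\frac{S_{UZ}^2S_{Z_tZ}}{d_Z}
=\frac{f_t}e\dim\Hom(U\otimes U\otimes Z_t,\one).
\]
Outside $\cM$ only the unit object contributes, and it contributes $q$.
\end{proof}

We collect the edges at the vertices of $\cM$ into functions on $X_\sigma$:
\[
W_\sigma=\sum_{Z\in\cM}\mu_Za_Z^\sigma,\qquad K_\sigma=\sum_{Z\in\cM}k_Za_Z^\sigma,\qquad
\Phi_\sigma=e(K_\sigma+\delta_1),
\]
where $\delta_1$ is the indicator function of the trivial character. Let $w=W_+(1)=W_-(1)$.

\begin{lem}\label{lem:fourier}
\begin{enumerate}
\item[(a)] $W_\sigma(\psi)=w+\sigma$ for all $\psi\neq1$.
\item[(b)] $\Phi_\sigma$ takes values in $\bbZ_{\geq0}$, and $\hat\Phi_\sigma$ takes values in $n_\sigma\bbZ$. Also $\Phi_+(1)=\Phi_-(1)\geq e$.
\item[(c)] The means $c_\sigma=|\Phi_\sigma|/n_\sigma$ are positive integers with $c_++c_-=2e$.
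\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:basic} and Lemma \ref{lem:sums}, $\hat W_\sigma(t)=-\sigma$ for all $t\neq1$. So $W_\sigma+\sigma\delta_1$ is constant, which is (a).

The function $\Phi_\sigma$ is integer valued by Lemma \ref{lem:ord}(a), and its value at $1$ does not depend on $\sigma$.
For $t\neq1$, Lemma \ref{lem:sums} gives
\[
\hat\Phi_\sigma(t)\in e-\sigma eq+f_t\bbZ=-\sigma e^2n_\sigma+f_t\bbZ\subset n_\sigma\bbZ.
\]
Since $\sum_{t\in T_\sigma}\hat\Phi_\sigma(t)=n_\sigma\Phi_\sigma(1)$, the remaining value $\hat\Phi_\sigma(1)=|\Phi_\sigma|$ lies in $n_\sigma\bbZ$ too.
This proves (b), and shows that $c_\sigma$ is a positive integer.

Finally, \eqref{eq:basic} says that $2d_Z=(q+1)|a_Z^+|+(q-1)|a_Z^-|$. Therefore
\[
\frac{q^2-1}{e}\,(c_++c_-)=(q+1)|\Phi_+|+(q-1)|\Phi_-|=2e\Big(q+\sum_{Z\in\cM}k_Zd_Z\Big)=2(q^2-1).\qedhere
\]
\end{proof}

The next lemma is a form of the classical description of idempotent probability measures.

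\begin{lem}\label{lem:idem}
Let $\Psi\geq0$ be a function on $X_\sigma$ with mean $1$, such that $\Psi(1)>0$ and $\hat\Psi$ takes values in $n_\sigma\bbZ$.
Then $\Psi=r\,1_H$, where $H\leq X_\sigma$ is a subgroup of index $r=\Psi(1)$. In particular $r$ divides $n_\sigma$.
\end{lem}
\begin{proof}
We have $|\hat\Psi(t)|\leq n_\sigma$. If $\hat\Psi(t)\neq0$ then equality holds, so $\psi(t)$ is constant on the support of $\Psi$, and this constant is $1$.
Hence $\hat\Psi$ is $n_\sigma$ times the indicator function of the annihilator of the support. Now apply Fourier inversion.
\end{proof}

\begin{prop}\label{prop:list}
One of the following holds.
\begin{itemize}
\item The standard case: $\Phi_+$ and $\Phi_-$ are both constant, equal to $e$.
\item An exceptional case: $q$ is odd, $w$ equals a sign $\sigma$, and there is an odd integer $r\geq3$ with
\[
\Phi_\sigma=2+r\,1_H,\qquad \Phi_{-\sigma}=(r+2)\,1_{H'},
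\]
for subgroups $H\leq X_\sigma$ and $H'\leq X_{-\sigma}$ of index $r$ and $r+2$.
\end{itemize}
\end{prop}
\begin{proof}
Note that $n_+$ and $n_-$ are coprime.
If $q$ is even then $c_+=c_-=1$, and Lemma \ref{lem:idem} applies to both functions $\Phi_\pm$.
Their common value at $1$ divides both $n_+$ and $n_-$, so it is $1$, and we are in the standard case.

Suppose $q$ is odd and $w\neq\pm1$.
By Lemma \ref{lem:fourier}(a), $W_\sigma(\psi)\neq0$ for both signs and all $\psi\neq1$, and therefore $K_\sigma(\psi)>0$.
So both functions $\Phi_\pm-1$ are non-negative, and positive at $1$.
Their means are positive integers with sum $2$.
The argument of the previous paragraph shows that both are constant, equal to $1$. This is again the standard case.

Suppose $q$ is odd and $w=\sigma$. Then every value of $W_\sigma$ is a non-zero integer, so $K_\sigma$ vanishes nowhere.
If $K_\sigma(\psi)=\frac12$, then a single $Z\in\cM$ contributes at $\psi$, with $k_Z=\frac12$ and $a_Z^\sigma(\psi)=1$.
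But then $\mu_Z=W_\sigma(\psi)$ is an integer, contrary to Lemma \ref{lem:ord}(a).
Thus $K_\sigma\geq1$, so that $\Phi_\sigma\geq2$ and $\Phi_\sigma(1)\geq4$.
This forces $c_\sigma=3$ and $c_{-\sigma}=1$.
Applying Lemma \ref{lem:idem} to $\Phi_\sigma-2$ and to $\Phi_{-\sigma}$ gives the stated form, with $r\geq2$.
One of $n_\pm$ is odd, so one of $r$ and $r+2$ is odd. Hence $r$ is odd.
\end{proof}

\subsection{Eliminating the exceptional cases}

We now rule out the second alternative of Proposition \ref{prop:list}, and then extract from the first the objects needed in Proposition \ref{prop:group}.

\begin{lem}\label{lem:exc}
The exceptional cases do not occur.
\end{lem}
\begin{proof}
Take $\psi\in X_\sigma\setminus H$. Since $H$ has odd index, $\psi^2\neq1$. We have $K_\sigma(\psi)=1$ and $W_\sigma(\psi)=2\sigma$.

Suppose a single $Z\in\cM$ contributes at $\psi$.
If $k_Z=1$ then $\mu_Z=2\sigma$, and $\omega_Z+1=qk_Z/\mu_Z=\sigma q/2$ is not an integer.
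If $k_Z=\frac12$ then $a_Z^\sigma(\psi)=2$ and $\mu_Z=\sigma$, contrary to Lemma \ref{lem:ord}(a).
So two objects $Z,Z'$ contribute, each with weight $\frac12$ and multiplicity $1$.

Put $M=2\mu_Z$ and $M'=2\mu_{Z'}$. These integers are odd by Lemma \ref{lem:ord}(a), and $\sigma M+\sigma M'=4$.
If $|M|=1$, Lemma \ref{lem:ord}(b) gives $d_Z\leq(q+1)/2<q-1$, although $F(Z)$ contains $x_\psi^\sigma$. The same applies to $M'$.
After exchanging the two objects if necessary, we therefore have $\sigma M'\leq-3$ and $\sigma M\geq7$.

For an ordinary object $Y$ with $a_Y^\sigma\neq0$, set
\[
\rho_Y=\frac{|a_Y^{-\sigma}|}{|a_Y^\sigma|}=\frac{\nu_Y-\sigma\mu_Y}{\nu_Y+\sigma\mu_Y}.
\]
Then $\rho_{Z'}>1$.
The number $\omega_Z=q/M-1$ is a non-zero integer, so $0<q-M\leq2q$. By Lemma \ref{lem:ord}(a),
\[
\frac{\nu_Z}{|\mu_Z|}=\frac{|qM-1|}{q-M}\geq\frac{7q-1}{2q}>3,
\]
and hence $\rho_Z>\frac12$.
Thus $\sum_{Y\in\cM}k_Ya_Y^\sigma(\psi)\rho_Y>\frac34$, where terms with $a_Y^\sigma=0$ are omitted.

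There are at least $2n_\sigma/3$ characters $\psi$ outside $H$. Summing over them gives
\[
|K_{-\sigma}|=\sum_{Y\in\cM}k_Y|a_Y^{-\sigma}|\geq\sum_{\psi\notin H}\sum_{Y\in\cM}k_Ya_Y^\sigma(\psi)\rho_Y>\frac{n_\sigma}2.
\]
On the other hand $|\Phi_{-\sigma}|=n_{-\sigma}$, so $|K_{-\sigma}|=n_{-\sigma}/2-1\leq(n_\sigma-1)/2$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:lifts}
The set $\cM$ contains objects $A,B$ whose dimensions are coprime and greater than $1$, with $d_Ad_B=(q^2-1)/e$.
\end{lem}
\begin{proof}
We are in the standard case. Since $K_\sigma(1)=0$, no object of $\cM$ involves $\St$, and so $w=0$. Thus
\[
K_\sigma(\psi)=1,\qquad W_\sigma(\psi)=\sigma\qquad(\psi\in X_\sigma\setminus\{1\}).
\]
If an object $Z$ of integer weight contributes at $\psi\in X_\sigma\setminus\{1\}$, then it is the only contributor, with $k_Z=1$ and $\mu_Z=\sigma$.
By Lemma \ref{lem:ord}(b), its dimension is $q+\sigma$.
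When $q$ is even, all weights are integers and both groups $X_\pm$ are non-trivial. We get objects of dimensions $q+1$ and $q-1$, as required.

Let $q$ be odd. Recall that $\mu_Z\notin\bbZ$ exactly when $a_Z^\eps(\psi_0)$ is odd.
A sole contributor at $\psi_0$ would have either multiplicity $1$ and $\mu_Z=\eps$, or multiplicity $2$ and $\mu_Z=\eps/2$. Both are impossible.
So there are two contributors $A,A'$, each of weight $\frac12$, with $\mu_A+\mu_{A'}=\eps$.
By Lemma \ref{lem:ord}(a), all other objects of $\cM$ have integer weight.

Now take any $\psi\in X_{-\eps}\setminus\{1\}$; such characters exist because $n_{-\eps}\geq3$.
If both $A$ and $A'$ contributed at $\psi$, we would have $\mu_A+\mu_{A'}=-\eps$.
If just one did, it would have multiplicity $2$ and $\mu=-\eps/2$. By Lemma \ref{lem:ord}(b) its dimension would be $(q-\eps)/2$, too small to contain $x_\psi^{-\eps}$.
So neither contributes, and the contributor at $\psi$ is an object $B$ of dimension $q-\eps$.

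We have also shown that $a_A^{-\eps}=0$. By \eqref{eq:basic}, $\mu_A=\eps\nu_A$ and $d_A=(q+\eps)\nu_A$.
Then $\omega_A=\eps q-1$, so $\nu_A=k_A=\frac12$.
Therefore $d_A=(q+\eps)/2$, which is odd and hence coprime to $q-\eps$.
\end{proof}

\begin{prop}\label{prop:nonzero}
For the objects of Lemma \ref{lem:lifts}, $S_{AB}\neq0$.
\end{prop}
\begin{proof}
If $A\otimes B$ is simple, this is clear from Theorem \ref{thm:S}(e).
Otherwise each simple summand $Z$ has dimension less than $(q^2-1)/e$, so it is not of the kind described in Lemma \ref{lem:ord}(d).
Hence $Z$ is some $Z_g$, or lies in $\cM$, or is ordinary with $\mu_Z=0$.
In the first two cases $\theta_Z=1$, and in the third $q$ divides $d_Z$.
Since $\theta_A=\theta_B=1$, Theorem \ref{thm:S}(e) gives $S_{AB}\equiv d_Ad_B$ modulo $q$ in the ring of algebraic integers.
As $d_Ad_B$ is coprime to $q$, it follows that $S_{AB}\neq0$.
\end{proof}

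Propositions \ref{prop:nonzero} and \ref{prop:group} together prove Theorem \ref{thm:main}.

\begin{rem}
A semisimple Hopf algebra is determined up to a Drinfeld twist by its tensor category of modules.
So a semisimple Hopf algebra over $\mathbb C$ with Grothendieck ring $R_q$, $q\geq4$, is a twist of the group algebra of $\PSL(2,q)$.
This applies in particular to the Kac algebras of depth $2$ subfactors with these fusion rules, which were the original motivation for \cite{LPRa}.
\end{rem}

Thus the rings $R_q$, and all fusion rings containing one of them for a $q\geq 4$ which is not a prime power, are removed as possible counterexamples to the question of Etingof, Nikshych and Ostrik. The question itself is not settled here.
The weight $k_Z$ can be defined whenever the formal codegrees of the non-trivial columns split into two mutually coprime families.
This also happens for the Suzuki groups, and it would be interesting to know whether their fusion rules determine the category in the same way.

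\end{document}
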